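\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{ip}{Inverse Problem}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Recovery of higher-order differential operators from one spectrum:\\
the sharp length of the unknown interval}
\end{center}
\begin{center}
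Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} The Hochstadt-Lieberman problem is considered for a differential operator of order $n \ge 3$ on $(0,1)$
with integrable coefficients, which are known on $(a,1)$. We prove that a single spectrum always determines all the $n-1$
coefficients if and only if $a < a_n$, where $a_n$ is an explicit number ($a_3 = a_4 = 1/2$, $a_6 = 1/3$).
For $a = 1/2$, we show that $\lceil n/2 \rceil$ spectra are sufficient. For the beam equation, two of Barcilon's three spectra
are sufficient, however short the known interval is. The proofs rely on a linear equation for the Cauchy data at the point $a$
and on a Phragm\'en-Lindel\"of principle for functions with small jumps.

\vspace{1cm}

{\large \bf 1. Introduction}

\bigskip

The subject of this paper is a partial inverse spectral problem for the equation
\begin{equation} \label{eqv}
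  y^{(n)} + \sum_{k = 0}^{n-2} p_k(x) y^{(k)} = \la y, \quad 0 < x < 1,
\end{equation}
where $n \ge 3$, $\la$ is the spectral parameter, and the coefficients $p_k \in L_1(0,1)$ are complex-valued.
For $j = 0, \dots, n-1$, let $L_j$ be the boundary value problem for \eqref{eqv} with the conditions
\begin{equation} \label{bc}
  y(0) = y'(0) = \dots = y^{(n-2)}(0) = 0, \quad y^{(j)}(1) = 0.
\end{equation}
Eigenvalues are always counted with their multiplicities as zeros of the characteristic function.

For $n = 2$, two spectra determine the potential by Borg's theorem \cite{Borg46}. The theory for higher orders
was founded by Leibenzon \cite{Leib66} and Yurko \cite{Yur02}; for inverse scattering, see \cite{BDT88}. Yurko proved that the coefficients
of \eqref{eqv} are determined by the Weyl matrix, which amounts to $n(n+1)/2 - 1$ spectra. Smaller numbers of spectra appear in the literature
for special classes of operators and for the case of one unknown coefficient (see \cite{Yur02, GYB24, GWYB25}). In particular, Barcilon
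\cite{Bar74} recovered the two coefficients of the beam equation from three spectra. A rigorous treatment of his problem,
under simplicity and separation conditions on the eigenvalues, is given in \cite{GYB23}.

In a {\it partial} inverse problem, the coefficients are known on a subinterval. Hochstadt and Lieberman \cite{HL78} showed that,
for $n = 2$, one spectrum and the potential on one half of the interval determine the potential on the other half. The length $1/2$ is sharp.
The second-order theory is now extensive (see \cite{GS00, Hor05, YB20, Bond20} and the review \cite{Bond23}). Much less has been published for $n \ge 3$,
and the half-inverse problem for higher orders is named in \cite{Bond23} as an open one. The recent preprint \cite{Sim26} treats partial inverse
problems for perturbed operators by the method of similar operators. It also describes earlier work, in which the potential of a two-term
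fourth-order operator, given on a half-interval, is found from one spectrum under additional conditions.
Here we ask the question of Hochstadt and Lieberman for the general equation \eqref{eqv}: on how long an interval can {\it all} the coefficients
be found from {\it one} spectrum?

\begin{ip} \label{ip:1}
Let $0 < a < 1$. Given the spectrum of $L_0$ and the coefficients $\{ p_k \}_{k = 0}^{n-2}$ on $(a,1)$, find these coefficients on $(0,a)$.
\end{ip}

Along with \eqref{eqv}, we consider an equation of the same form with coefficients $\tilde p_k$, and mark the related objects with a tilde. Put
\begin{equation} \label{defan}
  a_n := \frac{\sin \frac{\pi}{n}}{\sin \frac{\pi}{n} + \sin \frac{(2d-1)\pi}{n}}, \quad d := \lceil n/4 \rceil.
\end{equation}
Our main result answers the question for every order.

\begin{thm} \label{thm:main}
(i) Let $a < a_n$. If $p_k = \tilde p_k$ a.e. on $(a,1)$ for all $k$, and the spectra of $L_0$ and $\tilde L_0$ coincide,
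then $p_k = \tilde p_k$ a.e. on $(0,1)$ for all $k$.

(ii) For $a \ge a_n$, this assertion is false. There is a continuum of different sets $\{ p_k \}_{k=0}^{n-2}$ of real-valued functions,
infinitely differentiable on $[0,a_n]$ and equal to zero on $(a_n,1)$, for which $L_0$ has the same spectrum as for the zero coefficients.
\end{thm}

One has $a_3 = a_4 = 1/2$, $a_5 = (3 - \sqrt 5)/2$, $a_6 = 1/3$, and $a_n \sim \pi/n$ as $n \to \iy$.
Geometrically, shrink a regular $n$-gon with the ratio $a$ towards each of its vertices. The $n$ copies begin to touch at $a = a_n$.
In contrast to the case $n = 2$, uniqueness already fails at the critical length.

Our starting point is the idea used by Yang and Bondarenko \cite{YB20} for Sturm-Liouville operators with a discontinuity.
The given spectrum yields a {\it linear} main equation for the Cauchy data of the unknown part of the operator. A completeness argument shows that
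this equation has a unique solution, and Borg's theorem leads from the Cauchy data to the potential. For $n \ge 3$, the triangular transformation
operators behind this scheme are in general not available. We replace them by a Phragm\'en-Lindel\"of principle (Lemma~\ref{lem:PL}), which tolerates
the jumps of the Birkhoff solutions between sectors. At $a = a_n$, the homogeneous main equation acquires an explicit nontrivial solution, and
a local solvability lemma turns it into isospectral operators.

The same method applies to several spectra.

\begin{ip} \label{ip:2}
Let $0 < a < 1$, $1 \le m < n$. Given the spectra of $L_0, \dots, L_{m-1}$ and the coefficients $\{ p_k \}_{k = 0}^{n-2}$ on $(a,1)$,
find these coefficients on $(0,a)$.
\end{ip}

For $1 \le m \le n/2$, put
$$
  a_{n,m} := \frac{\sin \frac{m\pi}{n}}{\sin \frac{m\pi}{n} + \max\limits_{j \in \mathbb Z} \sin \frac{(2j-m)\pi}{n}},
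  \quad \text{so that} \quad a_{n,1} = a_n, \quad a_{n, \lfloor n/2 \rfloor} = \frac12.
$$

\begin{thm} \label{thm:m}
Inverse Problem~\ref{ip:2} has at most one solution in each of the two cases
\begin{equation} \label{cases}
  m \le n/2, \ a < a_{n,m}; \qquad\quad m = \lceil n/2 \rceil, \ a = 1/2.
\end{equation}
\end{thm}

Thus $\lceil n/2 \rceil$ spectra suffice in the half-inverse problem. For $n = 3, 4$, this value of $m$ is minimal by Theorem~\ref{thm:main}.
We do not know whether it is minimal for $n \ge 5$, or whether $a_{n,m}$ is sharp for $m \ge 2$.

Finally, consider the beam equation
\begin{equation} \label{beam}
  y^{(4)} - (p(x) y')' + q(x) y = \la y, \quad p \in W_1^1(0,1), \ q \in L_1(0,1).
\end{equation}
Fix $\nu \in \{ 1, 2 \}$. For $k = 1, 2$, let $B_k$ be the problem for \eqref{beam} with the conditions
$y(0) = y^{(\nu)}(0) = 0$, $y(1) = y^{(k)}(1) = 0$. These are two of the three problems in Barcilon's scheme; they are self-adjoint for real $p$ and $q$.
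Here no critical length occurs.

\begin{thm} \label{thm:beam}
Suppose that $p = \tilde p$ and $q = \tilde q$ a.e. on $(a,1)$ for some $a < 1$, and that the spectra of $B_k$ and $\tilde B_k$ coincide for $k = 1, 2$.
Then $p = \tilde p$ and $q = \tilde q$ a.e. on $(0,1)$.
\end{thm}

The plan of the paper is the following. In Section~2, we derive the main equation and prove that its solution is unique in the cases \eqref{cases}.
Section~3 completes the proofs of Theorem~\ref{thm:m} and Theorem~\ref{thm:main}(i). The isospectral operators of Theorem~\ref{thm:main}(ii) are
constructed in Section~4. Section~5 contains the proof of Theorem~\ref{thm:beam} and an example.

\bigskip

{\large \bf 2. Main equation}

\bigskip

This section reduces Inverse Problems~\ref{ip:1} and~\ref{ip:2} to a linear equation and establishes the corresponding completeness theorem.

We first fix the notation. Rows and columns of matrices are numbered by $0, \dots, n-1$, and $\vec y := (y, y', \dots, y^{(n-1)})^T$. Put
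\begin{gather*}
  b = 1 - a, \quad \la = \rho^n, \quad \om = e^{2\pi \ii/n}, \quad z_j = \rho\, \om^j, \quad \theta_j = \theta_j(\rho) = |\arg z_j| \in [0,\pi], \\
  Z = \operatorname{diag}(z_j), \quad \Omega = (z_j^k)_{k,j}, \quad h(\theta) = \max_j \cos (\theta - 2\pi j/n).
\end{gather*}
Then $(\Omega^{-1})_{jk} = z_j^{-k}/n$, and $\max_j \Re z_j = |\rho| h(\arg \rho) = |\rho| h(\theta_i)$ for every $i$.

The rays $\arg \rho \in \frac{\pi}{n} \mathbb Z$ are called {\it critical}. On them, all $\theta_j$ are multiples of $\pi/n$.
They divide the plane into $2n$ open sectors $S$. For $\rho \in S$, each interval $(l\pi/n, (l+1)\pi/n)$, $0 \le l < n$, contains exactly one $\theta_j$.
We write $i \prec j$ if $\theta_i < \theta_j$ in $S$. Put $S^* := \{ \rho \colon |\rho| > R_0, \ \operatorname{dist}(\rho, S) < 2 \}$.
The number $R_0$ is large, depends only on the equations under consideration, and is increased when necessary. Estimates in $\rho$ refer to $|\rho| > R_0$.

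We use the Birkhoff solutions in the normalization of Beals and Coifman \cite{BC84}.

\begin{lem} \label{lem:Birk}
For every sector $S$, equation \eqref{eqv} has a fundamental system of solutions $y_j$, such that the matrix $Y_S = (\vec y_0, \dots, \vec y_{n-1})$
is holomorphic in $\rho \in S^*$ and
\begin{equation} \label{Birk}
  Y_S(x) = \Omega H_S(x) e^{xZ}, \quad H_S(x) = I + O(\rho^{-1})
\end{equation}
uniformly in $x \in [0,1]$. If $S$ and $S'$ have a common boundary ray $\Gamma$, then in $S^* \cap S'^*$ the matrices
\begin{equation} \label{defV}
  V := Y_S^{-1} Y_{S'} = H_S(0)^{-1} H_{S'}(0), \qquad e^Z V e^{-Z} = H_S(1)^{-1} H_{S'}(1)
\end{equation}
equal $I + O(\rho^{-1})$, and their $(i,j)$ entries vanish unless $\theta_i = \theta_j$ on $\Gamma$.
\end{lem}

\begin{proof}
The substitution \eqref{Birk} gives $H' = ZH - HZ + QH$, where $Q_{ij} = -\frac1n z_i^{1-n} \sum_k p_k z_j^k$, so $\| Q \|_{L_1} = O(\rho^{-1})$.
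Define $H$ by
$$
  H_{ij}(x) = \de_{ij} + \int_{x_{ij}}^x e^{(z_i - z_j)(x - t)} (QH)_{ij}(t) \, dt,
$$
where $x_{ij} = 1$ for $i \prec j$ and $x_{ij} = 0$ otherwise. The exponentials are bounded by $e^4$ in $S^*$, so successive approximations yield \eqref{Birk}.
Moreover, $H_{ij}(1) = H_{ji}(0) = 0$ for $i \prec j$. Group the indices according to the values of $\theta_j$ on $\Gamma$.
If $\theta_i < \theta_j$ on $\Gamma$, then $i \prec j$ in both sectors. Hence $H_S(1)$, $H_{S'}(1)$ are block lower triangular, while $H_S(0)$, $H_{S'}(0)$
are block upper triangular. The matrix $V$ does not depend on $x$, so \eqref{defV} holds, and $V$ is block diagonal.
\end{proof}

The index $S$ will often be omitted. Let $\vv(x,\la)$ be the solution of \eqref{eqv} with $\vec\vv(0,\la) = \mathbf e := (0, \dots, 0, 1)^T$.
For the zero coefficients, it equals $\vv_0(x,\la) = \frac1n \sum_j z_j^{1-n} e^{x z_j}$. By Lemma~\ref{lem:Birk},
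\begin{gather} \label{defc}
  \vec \vv = Y c, \quad c = H(0)^{-1} \Omega^{-1} \mathbf e, \quad c_j = \tfrac1n z_j^{1-n} (1 + O(\rho^{-1})), \\ \label{asphi}
  \vv^{(k)}(x,\la) = \vv_0^{(k)}(x,\la) + O\bigl( |\rho|^{k-n} e^{x |\rho| h(\arg \rho)} \bigr), \quad 0 \le k < n.
\end{gather}

The characteristic function of $L_j$ is $\Delta_j(\la) := \vv^{(j)}(1,\la)$. It is entire of order $1/n$, and
$\Delta_j(\rho^n) \sim \frac1n \rho^{j+1-n} e^{\rho}$ as $\rho \to +\iy$. By Hadamard's factorization theorem, the spectrum of $L_j$ determines $\Delta_j$.
Let $C_k(x,\la)$ be the solutions of \eqref{eqv} on $[a,1]$ with $C_k^{(l)}(a,\la) = \de_{kl}$. They are known in Inverse Problem~\ref{ip:2}.
Consequently, the unknown {\it Cauchy data} $\vec\vv(a,\la)$ satisfy the linear {\it main equation}
\begin{equation} \label{main}
  \sum_{k = 0}^{n-1} C_k^{(j)}(1,\la) \, \vv^{(k)}(a,\la) = \Delta_j(\la), \quad 0 \le j < m.
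\end{equation}
It consists of only $m$ relations for $n$ entire functions. Nevertheless, its solution is unique in the class \eqref{asphi}.
The next theorem takes the place of the completeness lemmas of \cite{YB20}.

\begin{thm} \label{thm:compl}
Let $m$ and $a$ be as in \eqref{cases}. Let $u(x,\la)$ be a solution of \eqref{eqv} on $[a,1]$, such that $\vec u(a,\la)$ is entire in $\la$,
\begin{equation} \label{estu}
  u^{(k)}(a,\la) = O\bigl( |\rho|^{k-n} e^{a |\rho| h(\arg \rho)} \bigr), \quad 0 \le k < n,
\end{equation}
and $u^{(j)}(1,\la) \equiv 0$ for $0 \le j < m$. Then $u \equiv 0$.
\end{thm}

For the proof, we need a maximum principle. It will be applied to vectors and to matrices $X^S = (X^S_\ka)$, given for every sector $S$.
In the vector case, $\ka = i$ and $\Theta_\ka := \theta_i$. In the matrix case, $\ka = (i,j)$ and $\Theta_\ka := (\pi - \theta_i, \theta_j)$.
The family $X = \{ X^S \}$ is called {\it admissible} with a constant $A \ge 1$, if $X^S$ is holomorphic in $S^*$, $|X^S_\ka| \le e^{A|\rho|}$,
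and, for any two sectors with a common boundary ray $\Gamma$,
\begin{equation} \label{jump}
  |X_\ka^S - X_\ka^{S'}| \le \frac{A}{|\rho|} \sum_{\ka' \sim \ka} |X_{\ka'}^{S'}| \quad \text{in } S^* \cap S'^*.
\end{equation}
Here $\ka' \sim \ka$ means that $\Theta_{\ka'} = \Theta_\ka$ on $\Gamma$. The sum has at most four terms.

\begin{lem} \label{lem:PL}
Let $X$ be admissible, $0 < \ga \le 2$, $0 < \de \le 1$, $B \ge 1$, and $\log^+ |X^S_\ka| = o(|\rho|^\ga)$ as $\rho \to \iy$ in $\overline S$.
Let $f$ and $g$ be functions on $[0,\pi]$ (on $[0,\pi]^2$ in the matrix case), Lipschitz with the constant $2$ in each variable,
with $\de \le f \le 2$, $0 \le g \le 2$. Put
$$
  f_\ka(\rho) := |\rho|^\ga f(\Theta_\ka(\rho)), \quad g_\ka(\rho) := |\rho| \, g(\Theta_\ka(\rho)).
$$
Suppose that, for all $S$, $\ka$ and $\rho \in \overline S$, $|\rho| > R_0$, at least one of the following holds at the point $\rho$:

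(a) $|X^S_\ka| \le B e^{g_\ka}$;

(b) $|X^S_\ka| \le B |X^S_{\ka'}|$ for some $\ka'$, such that $f_{\ka'} \le f_\ka$, $g_{\ka'} \le g_\ka$, and $\Theta_{\ka'}$ is obtained
from $\Theta_\ka$ by increasing the last coordinate by at least $\de$;

(c) $|X^S_\ka| < |X^S_{\ka'}|$ for some $\ka'$ with $\Theta_{\ka'} = \Theta_\ka$;

(d) the coordinates of $\Theta_\ka$ are less than $\pi$, and $f_\ka$, $g_\ka$ are harmonic in a neighborhood of $\rho$; if $\rho$ lies on a critical ray,
they are harmonic in the disk of radius $\de$ centered at $\rho$.

Then there are constants $R$ and $C$, depending only on $n$, $A$, $B$, $R_0$, such that
$$
  \log |X_\ka^S(\rho)| \le g_\ka(\rho) + C/\de, \quad \rho \in \overline S, \ |\rho| \ge R.
$$
\end{lem}

\begin{proof}
Consider the concave function
$$
  \chi(\sigma) := \pi^2 + n\pi - \sigma^2 - \sum_{l = 0}^{n-1} \max(\sigma - l\pi/n, \, 0), \quad 0 \le \sigma \le \pi.
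$$
It is nonnegative, and its slope is at most $-1$. Let $\chi_\ka(\rho)$ be the sum of the values of $\chi$ at the coordinates of $\Theta_\ka(\rho)$.
Put $C_1 := 400A$. The constants $C_2 > \max(C_1, \log B)$ and $R > R_0$ will be chosen below. For $\eta > 0$, define
$$
  M := C_2/\de, \quad W_\ka := \eta f_\ka + g_\ka + M \chi_\ka, \quad F_\ka^S := \log |X_\ka^S| - W_\ka.
$$
It is sufficient to prove that $F^S_\ka \le C_3 := \max(A(R+1), \log B)$ for $\rho \in \overline S$, $|\rho| \ge R$, and then to let $\eta \to 0$.

Assume the contrary. The functions $F^S_\ka$ are upper semicontinuous and tend to $-\iy$ at infinity. Therefore their largest value $F^* > C_3$,
over all $S$, $\ka$ and $\rho \in \overline S$, $|\rho| \ge R$, is attained at some $S$, $\ka$, $\rho_0$. Put $t := |\rho_0|$.
Since $F^* \le At - \eta \de t^\ga$, we have
\begin{equation} \label{eta}
  t > R + 1, \qquad \eta t^{\ga - 1} \le A/\de.
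\end{equation}
At this point, (a) would give $F^* \le \log B$, (b) would give $F^S_{\ka'}(\rho_0) \ge F^* - \log B + M\de > F^*$, and (c) would give
$F^S_{\ka'}(\rho_0) > F^*$. Thus (d) holds. If $\rho_0 \in S$, then $F^S_\ka$ is smooth near $\rho_0$, and its Laplacian is at least $2M/|\rho|^2 > 0$.
This is impossible at a maximum. So $\rho_0$ lies on a critical ray, which separates $S$ from a sector $S'$.

Consider the disk $D = \{ |\rho - \rho_0| \le r \}$, where $r := C_1/M < \de$. By \eqref{eta}, every function $W_{\ka'}$ is Lipschitz in $D$ with
the constant $C_4 (A/\de + M/R)$, where $C_4$ depends only on $n$. Choose $C_2$ and $R$ so that $C_1 C_4 (A/C_2 + 1/R) \le 1$.
Then $|W_{\ka'}(\rho) - W_{\ka'}(\rho_0)| \le 1$ in $D$. For $\ka' \sim \ka$, we have $W_{\ka'}(\rho_0) = W_\ka(\rho_0)$, and so $W_{\ka'} \le W_\ka + 2$ in $D$.
Use $F^S_\ka \le F^*$ in $D \cap \overline S$, and use \eqref{jump} together with $F^{S'}_{\ka'} \le F^*$ in $D \cap \overline{S'}$. This gives
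\begin{equation} \label{inD}
  \log |X_\ka^S| \le F^* + W_\ka + \log \Bigl( 1 + \frac{4e^2 A}{|\rho|} \Bigr) \le F^* + W_\ka + \frac{60A}{t} \quad \text{in } D.
\end{equation}

Put $\vartheta := \arg (\rho/\rho_0)$. By (d), each coordinate of $\Theta_\ka$ in $D$ equals either $|\vartheta|$, or $l\pi/n \pm \vartheta$ with $0 < l < n$.
The definition of $\chi$ shows that
$\chi_\ka(\rho) \le \chi_\ka(\rho_0) + \mathrm{const} \cdot \vartheta - |\vartheta|/2$ in $D$.
The mean value of $\vartheta$ over $\partial D$ is zero, and that of $|\vartheta|$ is at least $r/(\pi t)$. The function $\log |X^S_\ka|$ is subharmonic in $D$,
while $f_\ka$ and $g_\ka$ are harmonic. Averaging \eqref{inD} over $\partial D$, we get
$$
  F^* + W_\ka(\rho_0) = \log |X^S_\ka(\rho_0)| \le F^* + W_\ka(\rho_0) - \frac{C_1}{2\pi t} + \frac{60A}{t}.
$$
This contradicts the choice $C_1 = 400A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compl}]
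Introduce the vectors
$$
  X^S := \rho^n H_S(1)^{-1} \Omega^{-1} \vec u(1,\la) = \rho^n e^{bZ} H_S(a)^{-1} \Omega^{-1} \vec u(a,\la).
$$
They form an admissible family by Lemma~\ref{lem:Birk} and \eqref{estu}. We will show that $X^S$ is bounded in $\overline S$ for large $|\rho|$.
Then the entire functions $u^{(k)}(1,\la) = O(\rho^{k-n})$, $0 \le k < n$, vanish by Liouville's theorem, and so $u \equiv 0$.

The second formula for $X$ implies
\begin{equation} \label{ests}
  |X_i| \le C e^{|\rho| s(\theta_i)}, \quad s(\theta) := a h(\theta) + b \cos \theta = \max_j \Re \bigl( e^{\ii \theta} (b + a\om^j) \bigr).
\end{equation}
The conditions at $x = 1$ read $\sum_i (\om^{ij} + O(\rho^{-1})) X_i = 0$, $0 \le j < m$. Put $\al := m\pi/n$. Let $I_S$ be the set of the $m$ indices $i$ with
$\theta_i < \al$ in $S$. The corresponding Vandermonde determinant is nonzero, so
\begin{equation} \label{dom}
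  |X_i| \le C \max_{l \notin I_S} |X_l|, \quad i \in I_S.
\end{equation}

Choose numbers $\be \in (\al, \pi]$, $\eps \in (0, \al/2]$, $\ga \in (0,2]$, $c \in [0,1]$, and put $\ell := \be - \al + 3\eps$.
We require that $\ga \ell < \pi/2$, and that $\ell \le \pi/2$ if $c > 0$. Define
\begin{gather*}
  \tau(\theta) := \min \bigl( \max(\theta - \al + 2\eps, \, 0), \, \ell \bigr), \\
  f := \cos (\ga \tau), \quad g := c \cos \tau, \quad \de := \min (\eps, \cos \ga \ell).
\end{gather*}
The functions $f$ and $g$ are nonincreasing. Suppose that
\begin{equation} \label{req}
  s \le g \ \text{ on } [\be, \pi], \qquad \log^+ |X_i| = o(|\rho|^\ga).
\end{equation}
The second condition is automatic for $\ga > 1$. Then Lemma~\ref{lem:PL} is applicable. Indeed, for $\theta_i \ge \be$, we have (a) by \eqref{ests}.
For $\theta_i < \al - \eps$, we have (b) by \eqref{dom}. For $\al - \eps \le \theta_i < \be$, we have (d), since $\tau$ is linear on $[\al - 2\eps, \be + \eps]$. Hence
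\begin{equation} \label{concl}
  \log |X_i| \le c |\rho| + C/\de, \quad |\rho| \ge R,
\end{equation}
where $C$ and $R$ do not depend on $\be$, $\eps$, $\ga$, $c$. It remains to choose these parameters.

{\it Case 1: $m \le n/2$, $a < a_{n,m}$.} The latter inequality means exactly that $s(\al + \pi/2) < 0$. Fix $\be \in (\pi/2, \al + \pi/2)$ with $s(\be) < 0$.
The function $s$ is even. So each sinusoid in \eqref{ests} is negative at both ends of the interval $[\be, 2\pi - \be]$, whose length is less than $\pi$.
Therefore $s < 0$ on this interval. Take $c = 0$, take $\eps$ so small that $\ell < \pi/2$, and take $\ga > 1$ close to $1$. Then \eqref{req} holds, and $X$ is bounded.

{\it Case 2: $n$ is odd, $m = (n+1)/2$, $a = 1/2$.} Here $s(\pi) \le 0$ and $\pi - \al < \pi/2$. Take $\be = \pi$, and choose $c$, $\eps$, $\ga$ as in Case~1.

{\it Case 3: $n = 2m$, $a = 1/2$.} Here $\al = \pi/2$ and $s(\theta) \le (1 + \cos \theta)/2$. For $0 < \eps \le 1/8$, take
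$$
  \be = \pi - 4\eps, \quad c = 8\eps, \quad \ga = \frac{\pi - \eps}{\pi - 2\eps}, \quad \text{so that} \quad \ell = \frac{\pi}{2} - \eps, \quad
  \de = \sin \frac{\eps}{2} \ge \frac{\eps}{4}.
$$
On $[\be,\pi]$, we have $s \le 4\eps^2 \le 8\eps \sin \eps \le g$. So \eqref{concl} holds for all such $\eps$. The choice $\eps = |\rho|^{-1/2}$ yields
$\log |X_i| \le C |\rho|^{1/2}$. Now \eqref{req} is valid for $\be = \pi$, $\eps = \pi/12$, $c = 0$, $\ga = 3/5$, and $\ga \ell = 9\pi/20 < \pi/2$.
A second application of \eqref{concl} shows that $X$ is bounded.
\end{proof}

\bigskip

{\large \bf 3. Uniqueness}

\bigskip

In this section, we pass from the Cauchy data to the coefficients and prove Theorem~\ref{thm:m}. For two equations of the form \eqref{eqv}, define
\begin{equation} \label{defX}
  X^S := Y_S(1)^{-1} \tilde Y_S(1), \quad \text{so that} \quad X_{ij} = e^{z_j - z_i} (\de_{ij} + O(\rho^{-1})).
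\end{equation}
For adjacent sectors, $X^S = V X^{S'} \tilde V^{-1}$. By Lemma~\ref{lem:Birk}, this family of matrices is admissible. It follows from \eqref{defX} that
\begin{equation} \label{triv}
  |X_{ij}| \le 2 \quad \text{whenever } \theta_i \le \theta_j.
\end{equation}
The first lemma is a version of the basic step in the method of spectral mappings \cite{Yur02}.

\begin{lem} \label{lem:bounded}
If every $X^S$ is bounded in $\overline S$ for large $|\rho|$, then $p_k = \tilde p_k$ a.e. for all $k$.
\end{lem}

\begin{proof}
Let $U(x,\la)$ and $\tilde U(x,\la)$ be the fundamental matrices of the two equations, equal to $I$ at $x = 1$. The matrix
$$
  P(x,\la) := U \tilde U^{-1} = \Omega H(x) \, e^{xZ} X e^{-xZ} \, \tilde H(x)^{-1} \Omega^{-1}
$$
is entire in $\la$. The moduli of the entries of $e^{xZ} X e^{-xZ}$ are monotone in $x$. They are bounded at $x = 0$ by the assumption, and at $x = 1$ by \eqref{defX}.
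Hence $P_{0l} = O(\rho^{-l})$. Therefore $P_{0l} = 0$ for $l \ge 1$, and $P_{00} = P_{00}(x)$. This means that $U_{0k} = P_{00} \tilde U_{0k}$ for all $k$.
The functions $\tilde U_{0k}$ have no common zeros, so $P_{00} \in C^{n-1}[0,1]$. Both Wronskians equal $1$, whence $P_{00}^n = 1$. Since $P_{00}(1) = 1$, we get $P_{00} \equiv 1$.
Thus the two equations have a common fundamental system, and their coefficients coincide.
\end{proof}

The second lemma plays the part of Borg's theorem. For analytic coefficients, statements of this kind are obtained by transformation operators
(see \cite{Mal94}). We need it for integrable coefficients.

\begin{lem} \label{lem:Cauchy}
If $\vec\vv(1,\la) \equiv \vec{\tilde\vv}(1,\la)$, then $p_k = \tilde p_k$ a.e. for all $k$.
\end{lem}

\begin{proof}
By the assumption and \eqref{defc}, we have $c = X \tilde c$, and all $|c_j|$, $|\tilde c_j|$ are comparable. Consequently,
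\begin{equation} \label{row}
  |X_{ij}| \le C \bigl( 1 + \max_{l \ne j} |X_{il}| \bigr).
\end{equation}
Put $\be := \pi/(2n)$, and fix $\ga > 1$ with $\ga(\pi - \be) < \pi$. The function $f^0(\sigma_1, \sigma_2) := \cos \ga \sigma_1 + \cos \ga(\sigma_2 - \be)$
is positive on the closed triangle $\sigma_1 \ge 0$, $\sigma_2 \ge \be$, $\sigma_1 + \sigma_2 \le \pi$, because the arguments of the cosines are nonnegative there,
and their sum is less than $\pi$. Choose $\de \in (0, \be)$ so that $f^0 \ge 2\de$ on this triangle. We check the conditions of Lemma~\ref{lem:PL}
for $f := \max(f^0, \de)$ and $g := 0$.

If $\theta_i \le \theta_j$, then (a) holds by \eqref{triv}. If $\theta_j < \be$, then $\theta_l \ge 2\pi/n - \theta_j > 3\be$ for all $l \ne j$.
Hence $\theta_l - \theta_j > \de$ and $\cos \ga(\theta_l - \be) \le \cos \ga(\theta_j - \be)$, so \eqref{row} gives (a) or (b).
In the remaining case, $\be \le \theta_j < \theta_i$. Then $\Theta_{ij}$ lies in the triangle, and its coordinates are less than $\pi$. In the required neighborhood,
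$f_{ij} = \Re (-z_i)^\ga + \Re (z_j e^{\pm \ii \be})^\ga$ with a fixed sign, so (d) holds.
Thus $X$ is bounded, and Lemma~\ref{lem:bounded} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m} and Theorem~\ref{thm:main}(i)]
Let two sets of coefficients solve Inverse Problem~\ref{ip:2} with the same data. Then $\Delta_j \equiv \tilde \Delta_j$ for $j < m$. The function
$u := \vv - \tilde \vv$ solves \eqref{eqv} on $[a,1]$, satisfies \eqref{estu} by \eqref{asphi}, and $u^{(j)}(1,\la) \equiv 0$ for $j < m$.
Theorem~\ref{thm:compl} yields $\vec u(1,\la) \equiv 0$. By Lemma~\ref{lem:Cauchy}, the coefficients coincide. Theorem~\ref{thm:main}(i) is the case $m = 1$.
\end{proof}

\bigskip

{\large \bf 4. Local solvability and non-uniqueness}

\bigskip

Here we prove Theorem~\ref{thm:main}(ii). Throughout the section, $a = a_n$. We first solve the homogeneous main equation for the zero coefficients.

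\begin{lem} \label{lem:kernel}
The equation $y^{(n)} = \la y$ has a solution $u(x,\la) \not\equiv 0$, entire in $\la$, such that
\begin{equation} \label{kernel}
  u(1,\la) \equiv 0, \qquad \vec u(a,\la) = N(\la) \vec\vv_0(a,\la),
\end{equation}
where $N(\la)$ is a matrix polynomial in $\la^{-1}$ with real coefficients, $N(\la) = O(\la^{-n-1})$ as $\la \to \iy$.
\end{lem}

\begin{proof}
Put $w := b + a\om^d$, where $d = \lceil n/4 \rceil$. Since $0 < d < n/2$, the number $w$ is not real. By \eqref{defan},
$$
  \Im (w e^{-\ii\pi/n}) = -b \sin \frac{\pi}{n} + a \sin \frac{(2d-1)\pi}{n} = 0.
$$
Hence $w = \om \bar w$, and $w^n = \bar w^n$ is real. For $K := n^2 + 3n$, define
$$
  \Psi(\rho) := \ii \int_{\bar w}^{w} \zeta^{n-1} (\zeta^n - w^n)^K e^{\rho \zeta} \, d\zeta, \qquad
  u(x,\la) := \sum_{j = 0}^{n-1} \Psi(z_j) e^{(x-1) z_j}.
$$
The function $u$ is entire in $\rho$ and invariant under $\rho \mapsto \om\rho$, so it is entire in $\la$. Since $\Psi \not\equiv 0$, we have $u \not\equiv 0$.
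The form $\zeta^{n-1} (\zeta^n - w^n)^K d\zeta$ is invariant under $\zeta \mapsto \om\zeta$. Therefore $\Psi(z_j)$ is the same integral as $\Psi(\rho)$,
taken from $\om^j \bar w$ to $\om^{j+1} \bar w$. These $n$ segments form a closed polygon, and Cauchy's theorem gives $u(1,\la) \equiv 0$.

Integration by parts yields $\Psi(\rho) = Q_+(\rho) e^{\rho w} + Q_-(\rho) e^{\rho \bar w}$, where $Q_\pm$ are polynomials in $\rho^{-1}$,
$Q_\pm = O(\rho^{-K-1})$, and $Q_-(\rho) = \overline{Q_+(\bar\rho)}$. Hence
$$
  u^{(k)}(a,\la) = \sum_j z_j^k \bigl( Q_+(z_j) e^{a z_{j+d}} + Q_-(z_j) e^{a z_{j-d}} \bigr).
$$
Substituting $e^{a z_j} = \sum_l z_j^{n-1-l} \vv_0^{(l)}(a,\la)$, we obtain \eqref{kernel} with
$$
  N_{kl} = \sum_j z_j^k \bigl( Q_+(z_j) z_{j+d}^{n-1-l} + Q_-(z_j) z_{j-d}^{n-1-l} \bigr) = O(\rho^{2n-3-K}).
$$
This Laurent polynomial in $\rho$ is invariant under $\rho \mapsto \om\rho$, and it is real for real $\rho$. So $N$ has the required form.
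\end{proof}

Next we show that the perturbed Cauchy data belong to some equation \eqref{eqv}. The proof uses the dressing method of Zakharov and Shabat \cite{ZS79}
and the reduction of a system to a scalar equation, as in \cite{DS85}.

\begin{lem} \label{lem:solve}
Let $u$ be as in Lemma~\ref{lem:kernel}. For every sufficiently small real $\eps$, there exist real-valued $p_k \in C^\iy[0,a]$, $0 \le k \le n-2$, for which
$\vec\vv(a,\la) = \vec\vv_0(a,\la) + \eps \vec u(a,\la)$.
\end{lem}

\begin{proof}
Write $y^{(n)} = \la y$ as $\vec y\,' = \Lambda \vec y$, $\Lambda = J + \la E$. Here $J_{k,k+1} = 1$, $E_{n-1,0} = 1$, and the other entries of $J$ and $E$ vanish. Put
$$
  G(x,\la) := e^{(x-a)\Lambda}, \quad R(\la) := I + \eps N(\la), \quad M(x,\la) := G R^{-1} G^{-1}.
$$
Consider the Banach algebra of absolutely convergent Laurent series on $|\la| = 1$ with real matrix coefficients. Let $\Pi$ be the projection onto the negative powers of $\la$.
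In this algebra, $M = I + O(\eps)$ uniformly in $x \in [0,a]$, and $M$ is smooth in $x$. For small $\eps$, the equation
$P_- + \Pi(P_-(M - I)) = -\Pi M$ has a unique solution $P_-$ in the range of $\Pi$, given by the Neumann series. It is $O(\eps)$ and smooth in $x$. Thus,
$$
  P := I + P_- = I + \sum_{k \ge 1} P_k(x) \la^{-k}, \qquad \Pi(PM) = 0.
$$
The matrices $P$ and $R$ are holomorphic and invertible outside the unit circle, and $PM$ is holomorphic and invertible inside it. They remain continuous and invertible on the circle.
Therefore $\hat G := P G R^{-1} = (PM) G$ extends to an entire invertible matrix function of $\la$. Its derivative $\hat G'$ in $x$ is entire for the same reason.
By uniqueness, $P(a,\la) = R(\la)$, so $\hat G(a,\la) = I$.

As $\la \to \iy$, we have $\hat G' \hat G^{-1} = P' P^{-1} + P \Lambda P^{-1} = \Lambda + B(x) + O(\la^{-1})$, where $B := P_1 E - E P_1$. By Liouville's theorem,
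\begin{equation} \label{sys}
  \hat G' = (\Lambda + B) \hat G, \qquad P' = (\Lambda + B) P - P \Lambda.
\end{equation}
The matrix $B$ is real and smooth, has zero trace, and vanishes outside its first column and last row. The second relation in \eqref{sys} gives
$$
  P_k' = J P_k - P_k J + E P_{k+1} - P_{k+1} E + B P_k, \quad k \ge 1.
$$
Since $P_k(a) = 0$ for $1 \le k \le n$, induction on $l$ shows that $P_k^{(l)}(a) = 0$ for $k + l \le n$. Hence $B^{(l)}(a) = 0$ for $l < n$.

The vector $R \vec\vv_0(a,\la) = \vec\vv_0(a,\la) + \eps \vec u(a,\la)$ is entire. So is $v(x,\la) := \hat G(x,\la) R \vec\vv_0(a,\la)$, and $v' = (\Lambda + B) v$.
For $|\la| \ge 1$, we have $v = P \vec\vv_0(x,\la)$. Thus $v(0,\la) \to \mathbf e$ as $\la \to \iy$, whence $v(0,\la) \equiv \mathbf e$.
Put $y := v_0$. The first $n-1$ equations of the system are $v_{k+1} = v_k' - B_{k0} y$, so
\begin{equation} \label{vk}
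  v_k = y^{(k)} - \sum_{l < k} (B_{l0} y)^{(k-1-l)}, \quad 0 \le k < n.
\end{equation}
Substitute \eqref{vk} into the last equation $v_{n-1}' - \sum_l B_{n-1,l} v_l = \la y$. The coefficient of $y^{(n-1)}$ equals $-\operatorname{tr} B = 0$.
We obtain an equation \eqref{eqv} on $[0,a]$ with real smooth coefficients, independent of $\la$. By \eqref{vk}, the condition $v(0,\la) = \mathbf e$ implies
$\vec y(0,\la) = \mathbf e$, that is, $y = \vv$. Finally, $\vec y(a,\la) = v(a,\la) = R \vec\vv_0(a,\la)$, because $B^{(l)}(a) = 0$ for $l < n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Extend the coefficients from Lemma~\ref{lem:solve} by zero to $(a_n,1)$. Then $\vv = \vv_0 + \eps u$ on $[a_n,1]$, since both sides solve $y^{(n)} = \la y$
and have the same Cauchy data at $a_n$. By \eqref{kernel}, $\Delta_0(\la) = \vv_0(1,\la)$ for all small $\eps$. As $u \not\equiv 0$, different values of $\eps$
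give different coefficients. All of them vanish on $(a,1)$ for every $a \ge a_n$.
\end{proof}

\bigskip

{\large \bf 5. The case of the beam equation}

\bigskip

In this section, we prove Theorem~\ref{thm:beam} and assume that its conditions hold. Equation \eqref{beam} has the form \eqref{eqv} with $n = 4$,
so it suffices to show that the matrix \eqref{defX} is bounded. In a fixed sector $S$, renumber the indices as $1 \prec 2 \prec 3 \prec 4$, and put $r_j := \Re z_j$. In $\overline S$,
$$
  z_2 = \pm \ii z_1, \quad z_3 = -z_2, \quad z_4 = -z_1, \quad 0 \le \theta_1 \le \frac{\pi}{4}, \quad \theta_2 = \frac{\pi}{2} - \theta_1, \quad r_1 \ge r_2 \ge 0.
$$

\begin{lem} \label{lem:beam}
There exists $\eps \in (0, \pi/8)$, such that $X_{32}$ is bounded in the part of $\overline S$ where $\theta_1 \le 2\eps$. On the ray $\theta_1 = \pi/4$,
\begin{equation} \label{node}
  |X_{31}| + |X_{42}| \le C (1 + |X_{32}| + |X_{41}|).
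\end{equation}
\end{lem}

\begin{proof}
Let $T(x,\la)$ be the fundamental matrix of \eqref{beam} with $T(0,\la) = I$. Let $\phi_1$, $\phi_2$ be the solutions given by its columns with the numbers
$3 - \nu$ and $3$ (counting from $0$). They span the solutions that satisfy the conditions at $x = 0$. Put
$\psi(x) := \phi_1(1) \phi_2(x) - \phi_2(1) \phi_1(x)$. Then $\psi(1) = 0$, and $\psi^{(k)}(1)$ is the characteristic function of $B_k$.
It is a second-order minor of $T(1,\la) = \Omega H(1) e^Z H(0)^{-1} \Omega^{-1}$. By the Cauchy-Binet formula, along any ray inside $S$,
$$
  \psi^{(k)}(1) \sim \tfrac{1}{16} (z_2^k - z_1^k)(z_1^\nu - z_2^\nu) (z_1 z_2)^{-3} e^{z_1 + z_2}, \quad k = 1, 2.
$$
By Hadamard's theorem, $\psi^{(k)}(1) \equiv \tilde\psi^{(k)}(1)$ for $k = 1, 2$. Consider the skew-symmetric Lagrange form
$$
  \langle y, v \rangle := y''' v - y'' v' + y' v'' - y v''' - p (y' v - y v').
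$$
It does not depend on $x$, if $y$ and $v$ solve \eqref{beam}. On $[a,1]$, the two equations and their forms coincide. Evaluating at $x = 1$, we get
$\langle \psi, \tilde\psi \rangle = 0$ on $[a,1]$.

Put $v_j := e^{-z_j} y_j$ and $G_{ij} := \langle v_i, v_j \rangle$. Using \eqref{Birk} at $x = 1$ and at $x = 0$, respectively, we find
\begin{equation} \label{estG}
  G_{ij} = 4 z_i^3 \de_{i+j,5} + O(\rho^2), \qquad G_{12} = O(\rho^2 e^{-r_1 - r_2}).
\end{equation}
On $[a,1]$, we have $\tilde v_j = \sum_i \xi_{ij} v_i$, where $\xi_{ij} := e^{z_i - z_j} X_{ij} = \de_{ij} + O(\rho^{-1})$.
Since also $X = Y(a)^{-1} \tilde Y(a)$, we get
\begin{equation} \label{estxi}
  |\xi_{ij}| \le C e^{b(r_i - r_j)}.
\end{equation}

Let $y = \sum_j c_j v_j$ satisfy $y(0) = y^{(\nu)}(0) = y(1) = 0$. Since $z_3^\nu \ne z_4^\nu$, these conditions imply
$$
  |c_3| e^{r_2} + |c_4| e^{r_1} \le C (|c_1| e^{-r_1} + |c_2| e^{-r_2}), \qquad \sum_j c_j (1 + O(\rho^{-1})) = 0.
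$$
As $r_1 \ge |\rho|/\sqrt 2$, it follows that $|c_j| \le C |c_2|$ for all $j$. In particular, such solutions form a space of dimension one, and so $\psi \not\equiv 0$.
From now on, we divide $\psi$ by its coefficient $c_2$. Then its coefficients are
$$
  c_2 = 1, \quad c_3, c_4 = O(e^{-2r_2}), \quad c_1 = -1 + O(|\rho|^{-1} + e^{-2r_2}).
$$
We do the same for $\tilde\psi = \sum_j \tilde c_j \tilde v_j$. By \eqref{estG}, the numbers $d_i := \langle \psi, v_i \rangle$ satisfy
$$
  d_1, d_2 = O(\rho^3 e^{-2r_2}), \quad d_3 = 4z_2^3 + O(\rho^2), \quad d_4 = 4 z_1^3 c_1 + O(\rho^2).
$$
Thus the relation $\langle \psi, \tilde\psi \rangle = \sum_{i,j} d_i \xi_{ij} \tilde c_j = 0$ takes the form
\begin{equation} \label{rel}
  d_3 (\xi_{32} + \tilde c_1 \xi_{31}) + d_4 (\xi_{42} + \tilde c_1 \xi_{41}) = O(\rho^3 e^{-2r_2}).
\end{equation}
By \eqref{estxi} and \eqref{rel}, $|X_{32}| = e^{2r_2} |\xi_{32}| \le C (1 + e^{2r_2 - b(r_1 + r_2)})$. Since $r_2 = r_1 \tan \theta_1$ and $b > 0$,
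this proves the first assertion.

Now let $\theta_1 = \pi/4$, so $r_1 = r_2 =: r$. Put $\mu := \max(|\xi_{31}|, |\xi_{32}|, |\xi_{41}|, |\xi_{42}|)$. Then \eqref{rel} becomes
$$
  z_2^3 \xi_{31} + z_1^3 \xi_{42} = z_2^3 \xi_{32} + z_1^3 \xi_{41} + O(|\rho|^2 \mu + |\rho|^3 e^{-2r}).
$$
Applying \eqref{estG} to both sides of the identity $\tilde G_{12} = \sum_{i,j} \xi_{i1} G_{ij} \xi_{j2}$, we also get
$$
  z_1^3 \xi_{42} - z_2^3 \xi_{31} = O(|\rho|^2 \mu + |\rho|^2 e^{-2r}).
$$
For large $|\rho|$, these two relations give $|\xi_{31}| + |\xi_{42}| \le C (|\xi_{32}| + |\xi_{41}| + e^{-2r})$. Multiplication by $e^{2r}$ yields \eqref{node}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beam}]
Multiply all the entries $X_{ij}$ with $z_i/z_j = \pm \ii$ by a fixed positive number less than $1/(3C)$, where $C$ is the constant in \eqref{node}.
In the original numbering, this set of entries does not depend on the sector, so the new family is admissible. We apply Lemma~\ref{lem:PL} to it with $g := 0$ and
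$$
  f(\sigma_1, \sigma_2) := \cos \bigl( \ga \min(\sigma_1, \sigma_2, \pi/2 - \eps) \bigr), \quad \de := \min(\eps, \min f),
$$
where $\eps$ is taken from Lemma~\ref{lem:beam}, $\ga > 1$ and $\ga(\pi/2 - \eps) < \pi/2$. In view of \eqref{triv}, only the entries with $\theta_i > \theta_j$ have to be considered.

For $(i,j) = (3,2), (4,1)$, we have $\Theta_{ij} = (\theta_j, \theta_j)$ identically in $\rho$. If $\theta_j < \pi/2 - 2\eps$, then $f_{ij} = \Re z_j^\ga$ nearby, and (d) holds.
Otherwise $(i,j) = (3,2)$ and $\theta_1 \le 2\eps$, so (a) holds by Lemma~\ref{lem:beam}.

For $(i,j) = (2,1), (3,1), (4,2), (4,3)$, the coordinates of $\Theta_{ij}$ are $\theta_1$ and $\pi/2 \pm \theta_1$, in some order. If $\theta_1 < \pi/4$, then
$f_{ij} = \Re z_1^\ga$ nearby, and (d) holds. If $\theta_1 = \pi/4$, only $(3,1)$ and $(4,2)$ satisfy $\theta_i > \theta_j$. On this ray,
$\Theta_{31} = \Theta_{42} = \Theta_{32} = \Theta_{41}$. Hence \eqref{node} gives (a), if $\max(|X_{32}|, |X_{41}|) \le 1$, and gives (c) otherwise.

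Thus $X$ is bounded. By Lemma~\ref{lem:bounded}, $p = \tilde p$ and $q = \tilde q$.
\end{proof}

\begin{example}
The spectrum of $B_\nu$ alone is not sufficient in Theorem~\ref{thm:beam}. Let $a > 1/2$ and $p = \tilde p = 0$. Let $q$ be supported in $(1-a, a)$ and not symmetric about $1/2$,
and put $\tilde q(x) := q(1-x)$. The boundary conditions of $B_\nu$ are invariant under $x \mapsto 1 - x$. Hence $B_\nu$ and $\tilde B_\nu$ have the same spectrum,
while $q = \tilde q = 0$ on $(a,1)$ and $q \ne \tilde q$. By Theorem~\ref{thm:beam}, the spectrum of $B_{3-\nu}$ distinguishes these two operators.
\end{example}

\medskip

\end{document}
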